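# A short proof of the $n/\log n$ boundary for false discovery rate control with unknown null distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ independent test statistics share a Gaussian null distribution with unknown mean and variance, and that at most $k$ of them follow arbitrary alternatives. Roquain and Verzelen proved that the oracle Benjamini–Hochberg procedure can be asymptotically mimicked when $k\ll n/\log n$, and cannot when $k\gg n/\log n$. We give a short, self-contained proof of both statements. The impossibility comes from one remark: a clean Gaussian sample is also a contaminated sample from a slightly narrower Gaussian. The positive result comes from computing the false discovery rate separately on the two tails of each observation. The argument also shows that mimicking is impossible in the critical regime $k\asymp n/\log n$, and we recover the non-asymptotic bounds behind the original theorem.

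## 1. Introduction

### 1.1. Background

The procedure of Benjamini and Hochberg (1995), BH for short, controls the false discovery rate (FDR) provided that the null distribution is known. Efron (2004) showed that this distribution is often wrongly specified in large data sets, and proposed fitting a Gaussian null to the data under test.

Roquain and Verzelen (2022), hereafter RV, determined when this can be done at no asymptotic cost. They call a procedure *AMO* (asymptotically mimicking the oracle) if it controls the FDR and is as powerful as the BH procedure that knows the null. Their main theorem places the limit at $n/\log n$ false nulls among $n$ tests.

### 1.2. Aim

The original proof relies on more than a dozen auxiliary statements. They concern an implicitly defined least favorable mixture, Gaussian order statistics, and perturbations of the BH threshold. This raises the following question:

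> *Can the boundary $n/\log n$ be read directly from the Gaussian density?*

### 1.3. Our contribution

We answer positively, with one argument for each side of the boundary.

For the lower bound, we use the inequality
$$
(1-\pi)\,\phi\big((1-\pi)y\big)\ \ge\ (1-\pi)\,\phi(y)\,e^{\pi y^2/2},\qquad y\in\mathbb R,\ \pi\in(0,1),
\tag{1}
$$
where $\phi$ is the standard Gaussian density. It holds because $1-(1-\pi)^2\ge\pi$. The left-hand side is itself a Gaussian density. On a sample drawn from it, every null is true, so an FDR controlling procedure must usually reject nothing. By (1), the same sample is also a standard Gaussian sample with a proportion $\pi$ of alternatives. At the Bonferroni cutoff $y^2\approx2\log n$, the factor $e^{\pi y^2/2}$ is about $n^\pi$. Unless $\pi\log n\to0$, the oracle of this second model therefore makes true discoveries that the procedure misses. No mixture has to be calibrated and no BH threshold has to be analyzed.

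For the upper bound, we fix all observations but one. The values at which the remaining observation is rejected in a given tail all produce the same number of rejections, even though the null is re-estimated each time. This deterministic fact reduces FDR control to a comparison of two Gaussian tail probabilities, and the same comparison gives the power.

The whole proof consists of Sections 3.1–3.2 and Appendices A–B. Apart from textbook inequalities, it only uses the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality.

### 1.4. Related work

The closest work is RV, and we keep several of its ideas. RV obtain impossibility from a density with two decompositions into null and alternative, each converted into fixed configurations by conditioning on the labels. They use the density $\max\{(1-\pi_1)\phi,(1-\pi_2)\phi_s\}$ with $0<\pi_1\le\pi_2$, where the standard deviation $s$ solves an integral equation. Our choice amounts to $\pi_2=0$, which is outside that range and makes everything explicit.

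Our upper bound is a streamlining of theirs, which itself extends Carpentier et al. (2021). The comparison of tails on a multiplicative scale is due to these authors. The observation that a rejected point can be moved without changing the median or the median absolute deviation is Lemma F.2 of RV. RV send that point to an infinity whose sign depends on the true mean, so their invariance holds only on a good event and needs a separate independence lemma. Treating the two tails separately removes both steps.

The other ingredients are classical. Leave-one-out arguments for BH appear in Ferreira and Zwinderman (2006), and self-consistent sets in Blanchard and Roquain (2008). The relabeling in Appendix A is the acceptance–rejection construction of von Neumann (1951). Non-identifiability is the usual source of lower bounds in the model of Huber (1964), see Chen et al. (2018). Luo and Gao (2024) use unequal contamination levels, including zero, to bound the length of confidence intervals. Finally, Mary and Roquain (2022) prove an impossibility result of the same type when a null training sample is available.

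### 1.5. Notation and presentation of the paper

**Notation.** We write $\Phi$ for the standard Gaussian distribution function, $\overline\Phi=1-\Phi$, and $\phi_s$ for the density of $\mathcal N(0,s^2)$. The $j$-th smallest coordinate of a vector $v$ is $v_{(j)}$. The relation $u_n\ll v_n$ means $u_n/v_n\to0$. Statements of RV are numbered as in the arXiv version.

**Organization of the paper.** Section 2 recalls the model and states the theorem. Section 3 deduces it from two non-asymptotic bounds and adds a complement. Section 4 is a short discussion. The proofs of the bounds are in Appendices A–C, and the standard inequalities they use are in Appendix D.

## 2. Setting and presentation of the main result

All definitions in this section are those of RV.

### 2.1. Framework and criteria

We observe $Y=(Y_1,\dots,Y_n)$ with distribution $P=\otimes_{i=1}^nP_i$. The model $\mathcal P$ consists of the $P$ for which more than $n/2$ of the marginals equal one Gaussian distribution $\mathcal N(\theta(P),\sigma^2(P))$. The indices of these marginals form the set $\mathcal H_0(P)$ of true nulls. Its complement is $\mathcal H_1(P)$, of cardinality $n_1(P)$.

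A procedure is a measurable map $Y\mapsto R\subset\{1,\dots,n\}$. We set
$$
\mathrm{FDP}(P,R)=\frac{|R\cap\mathcal H_0(P)|}{|R|\vee1},\qquad
\mathrm{TDP}(P,R)=\frac{|R\cap\mathcal H_1(P)|}{n_1(P)\vee1},
$$
and $\mathrm{FDR}(P,R)=\mathbb E_{Y\sim P}[\mathrm{FDP}(P,R)]$.

### 2.2. Plug-in BH procedures

Given $p$-values $p_1,\dots,p_n$, call a set $C$ *self-consistent at level $\alpha$* if $p_i\le\alpha|C|/n$ for all $i\in C$. The BH procedure rejects $\{i:p_i\le T\}$, where
$$
T=\max\big\{t\in[0,1]:\ |\{i:p_i\le t\}|\ge nt/\alpha\big\}.
$$
This set is self-consistent. Conversely, if $C$ is self-consistent, then $\alpha|C|/n\le T$. Hence
$$
\text{the BH rejection set is self-consistent and contains every self-consistent set.}\tag{2}
$$
In particular, it grows with $\alpha$. We use no other property of BH.

Let $\mathrm{BH}_\alpha(u,s)$ be the BH procedure applied to $p_i(u,s)=2\overline\Phi(|Y_i-u|/s)$. The oracle is $\mathrm{BH}^*_\alpha=\mathrm{BH}_\alpha(\theta(P),\sigma(P))$. With $q=\overline\Phi^{-1}(1/4)\approx0.674$, the median and the rescaled median absolute deviation are
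$$
\widetilde\theta=Y_{(\lceil n/2\rceil)},\qquad
\widetilde\sigma=U_{(\lceil n/2\rceil)}/q,\qquad\text{where }U_i=|Y_i-\widetilde\theta|.
$$
By convention, $\mathrm{BH}_\alpha(\widetilde\theta,\widetilde\sigma)$ is empty if $\widetilde\sigma=0$.

### 2.3. AMO procedures

With suprema taken over all $P\in\mathcal P$ such that $n_1(P)\le k$, let
$$
\mathbf I(R,k)=\sup_P\mathrm{FDR}(P,R),\qquad
\mathbf{II}(R,k,\alpha)=\sup_P\ \mathbb P_{Y\sim P}\big(\mathrm{TDP}(P,R)<\mathrm{TDP}(P,\mathrm{BH}^*_\alpha)\big).
$$
Both risks are nondecreasing in $k$, and $\mathbf{II}$ is nondecreasing in $\alpha$.

**Definition 2.1.** Let $k_n\in[1,n/2)$. A sequence of procedures $(R_\alpha)_{\alpha\in(0,1)}$ is AMO for the sparsity $k_n$ if, for some positive sequence $\eta_n\to0$,
$$
\limsup_n\sup_{\alpha\in(1/n,1/2)}\{\mathbf I(R_\alpha,k_n)-\alpha\}\le0
\quad\text{and}\quad
\lim_n\sup_{\alpha\in(1/n,1/2)}\mathbf{II}\big(R_\alpha,k_n,\alpha(1-\eta_n)\big)=0.
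$$

### 2.4. Main result

**Theorem 2.2.** *Let $k_n\in[1,n/2)$.*

*(i) If $k_n\log(n)/n$ does not tend to $0$, in particular if $k_n\gg n/\log n$, then no sequence of procedures is AMO.*

*(ii) If $k_n\ll n/\log n$, then $(\mathrm{BH}_\alpha(\widetilde\theta,\widetilde\sigma))_{\alpha\in(0,1)}$ is AMO.*

This contains Theorem 2.5 of RV, whose part (i) assumes $k_n\gg n/\log n$. Here the two cases cover all sparsity sequences.

## 3. Non-asymptotic bounds

### 3.1. Lower bound

The first bound involves the FDR only through $\mathbf I(R,0)$, its worst value when all nulls are true.

**Theorem 3.1.** *Let $k\in[1,n/2)$ and $\beta\in(0,1)$. Set $\pi=k/(2n)$, $z=\overline\Phi^{-1}(\beta/(2n))$ and $L=e^{\pi z^2/2}$. Every procedure $R$ satisfies*
$$
\mathbf{II}(R,k,\beta)\ \ge\ \Big(1-\frac1L\Big)\Big(1-e^{-(1-\pi)L\beta}-\mathbf I(R,0)\Big)-\frac2k.
$$

The proof is in Appendix A. Part (i) of Theorem 2.2 follows. Indeed, suppose that $(R_\alpha)$ is AMO and that, for some $c>0$, we have $k_n\ge2cn/\log n$ along a subsequence. Fix $\alpha\in(0,1/2)$ and apply Theorem 3.1 with $k=2cn/\log n$ and $\beta=\alpha(1-\eta_n)$. Then $\pi=c/\log n$ and $z^2\sim2\log n$, so $L\to e^c>1$. Along the subsequence, $\mathbf{II}(R_\alpha,k,\beta)\to0$ and $\mathbf I(R_\alpha,0)\le\alpha+o(1)$. Therefore
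$$
1-\exp(-e^c\alpha)\le\alpha\qquad\text{for every }\alpha\in(0,1/2).
$$
Dividing by $\alpha$ and letting $\alpha\to0$ gives $e^c\le1$, a contradiction.

### 3.2. Upper bound

**Theorem 3.2.** *Let $\alpha\in(0,1/2)$ and $k\ge0$. Assume that $\varepsilon=k/n+n^{-1/4}\le1/40$, and set $\eta=120\,\varepsilon\log(n/\alpha)$. Then*
$$
\mathbf I\big(\mathrm{BH}_\alpha(\widetilde\theta,\widetilde\sigma),k\big)\le\alpha e^{\eta}+e^{-\sqrt n},
\qquad
\mathbf{II}\big(\mathrm{BH}_\alpha(\widetilde\theta,\widetilde\sigma),k,\alpha e^{-\eta}\big)\le e^{-\sqrt n}.
$$

The proof is in Appendix B. To deduce part (ii) of Theorem 2.2, set $\eta_n=240\,(k_n/n+n^{-1/4})\log n$, which tends to $0$. For $n$ large, the theorem applies with $k=k_n$, and $\eta\le\eta_n$ for all $\alpha\in(1/n,1/2)$. Since $\alpha e^\eta-\alpha\le e^{\eta_n}-1$ and $\alpha e^{-\eta}\ge\alpha(1-\eta_n)$, both conditions of Definition 2.1 hold.

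Theorem 3.2 also contains Theorem 3.2 of RV. If $\eta'=480\log(n/\alpha)\{(k/n)\vee n^{-1/6}\}$ is at most $0.05$, then $\varepsilon\le1/40$ and $\eta\le\eta'/2$. Hence $e^\eta\le1+\eta'$ and $e^{-\eta}\ge1-\eta'$.

### 3.3. FDR and power at two different sparsities

RV also show that FDR control at a large sparsity $k_2$ costs power at a smaller sparsity $k_1$ (their Theorem 3.1). This is not needed for Theorem 2.2. We include it, with explicit constants, to show that nothing in their lower bound is lost.

**Theorem 3.3.** *Let $n$ exceed a numerical constant, let $\alpha\in(0,1)$, and let $0<k_1\le k_2<n/2$ satisfy*
$$
k_2\ \ge\ 16\,\frac{n\log(2/\alpha)}{\log n}\,\big[1+\log(k_2/k_1)\big].
$$
*Set $M=\alpha^{-1}(n/\log n)^{1/2}$. If $\mathbf I(R,k_2)\le1/4$, there is $P\in\mathcal P$ with $n_1(P)\le k_1$ such that*
$$
\mathbb P_{Y\sim P}(R=\emptyset)\ge\frac25,\qquad
\mathbb P_{Y\sim P}\Big(|\mathrm{BH}^*_{\alpha/2}\cap\mathcal H_1(P)|\ge\frac M2\Big)\ge1-e^{-M/16}\ge\frac45.
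$$
*Consequently, $\mathbf{II}(R,k_1,\alpha/2)\ge1/5$.*

The proof is in Appendix C.

## 4. Discussion

The two halves of the proof rest on the same fact. A relative error $\pi$ on the standard deviation multiplies the Gaussian tail at the Bonferroni cutoff by a factor $\exp(c\,\pi\log n)$, with $c$ of constant order. A proportion $\pi$ of alternatives can hide such an error, and it cannot cause an error of larger order in the robust estimators.

Above the boundary, the failure is complete. If $k_n\gg n/\log n$, the constant $c$ in Section 3.1 can be taken arbitrarily large. Theorem 3.1 then gives, for any fixed $\beta\in(0,1)$ and any sequence of procedures,
$$
\liminf_n\{\mathbf I(R,0)+\mathbf{II}(R,k_n,\beta)\}\ge1.
$$
The procedure that never rejects already achieves a sum of at most $1$.

Inequality (1) is specific to an unknown scale, since no translate of $\phi$ dominates a positive multiple of $\phi$ other than $\phi$ itself. We do not treat the location models also studied by RV, whose boundaries are different.

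## References

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* 57, 289–300.

Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Stat.* 2, 963–992.

Carpentier, A., Delattre, S., Roquain, E. and Verzelen, N. (2021). Estimating minimum effect with outlier selection. *Ann. Statist.* 49, 272–294.

Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. *Ann. Statist.* 46, 1932–1960.

Efron, B. (2004). Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. *J. Amer. Statist. Assoc.* 99, 96–104.

Ferreira, J. A. and Zwinderman, A. H. (2006). On the Benjamini–Hochberg method. *Ann. Statist.* 34, 1827–1849.

Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* 35, 73–101.

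Luo, Y. and Gao, C. (2024). Adaptive robust confidence intervals. arXiv:2410.22647.

Mary, D. and Roquain, E. (2022). Semi-supervised multiple testing. *Electron. J. Stat.* 16, 4926–4981.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18, 1269–1283.

Roquain, E. and Verzelen, N. (2022). False discovery rate control with unknown null distribution: is it possible to mimic the oracle? *Ann. Statist.* 50, 1095–1123. arXiv:1912.03109.

von Neumann, J. (1951). Various techniques used in connection with random digits. *Nat. Bur. Standards Appl. Math. Ser.* 12, 36–38.

## Appendix A. Proof of Theorem 3.1

Let $Y_1,\dots,Y_n$ be i.i.d. with density $\phi_s$, where $s=1/(1-\pi)$. By (1),
$$
\phi_s\ge(1-\pi)\phi\ \text{ everywhere},\qquad
\phi_s(y)\ge L(1-\pi)\phi(y)\ \text{ for }|y|\ge z.
\tag{3}
$$

### Step 1: the sample is clean, so $R$ rarely rejects

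All nulls are true, so $\mathbb P(R\ne\emptyset)$ is the FDR of $R$ and is at most $\mathbf I(R,0)$. By (3), $\mathbb P(|Y_i|\ge z)\ge(1-\pi)L\beta/n$. Hence the event $A=\{R=\emptyset,\ \max_i|Y_i|\ge z\}$ satisfies
$$
\mathbb P(A)\ge1-e^{-(1-\pi)L\beta}-\mathbf I(R,0).
$$

### Step 2: the same sample is contaminated, so the oracle does better

Given $Y$, put each index $i$ in a set $S$ independently, with probability $1-(1-\pi)\phi(Y_i)/\phi_s(Y_i)$. By (3), this probability is nonnegative, and it is at least $1-1/L$ when $|Y_i|\ge z$. Looking at the largest $|Y_i|$, we see that the event
$$
B=\{R=\emptyset,\ \text{and }|Y_i|\ge z\text{ for some }i\in S\}
$$
has probability at least $(1-1/L)\,\mathbb P(A)$.

The pairs $(Y_i,\mathbf 1\{i\in S\})$ are i.i.d., and $\mathbb P(Y_i\in dy,\ i\notin S)=(1-\pi)\phi(y)\,dy$. So $|S|$ is binomial with mean $n\pi=k/2$. Given $S$, the $Y_i$ are independent, with density $\phi$ for $i\notin S$ and density $\{\phi_s-(1-\pi)\phi\}/\pi\ne\phi$ for $i\in S$.

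When $|S|\le k$, this conditional distribution belongs to $\mathcal P$, has null $\mathcal N(0,1)$, and has $\mathcal H_1=S$. On $B$, some $i\in S$ has an oracle $p$-value at most $2\overline\Phi(z)=\beta/n$. The singleton $\{i\}$ is self-consistent, so $\mathrm{BH}^*_\beta$ makes a true discovery while $R$ makes none. Thus $\mathbb P(B\mid S)\le\mathbf{II}(R,k,\beta)$ whenever $|S|\le k$. By Chebyshev's inequality, $\mathbb P(|S|>k)\le2/k$. Therefore
$$
(1-1/L)\,\mathbb P(A)\le\mathbb P(B)\le\mathbf{II}(R,k,\beta)+2/k.\qquad\square
$$

## Appendix B. Proof of Theorem 3.2

Fix $P\in\mathcal P$ with $n_1(P)\le k$. The plug-in and oracle $p$-values are invariant under increasing affine transformations, so we may assume that the null is $\mathcal N(0,1)$. Write $\widehat R=\mathrm{BH}_\alpha(\widetilde\theta,\widetilde\sigma)$ and $z_r=\overline\Phi^{-1}(\alpha r/(2n))$ for $1\le r\le n$. Since $\alpha<1/2$, we have $z_r>q$. When $\widetilde\sigma>0$,
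$$
p_i(\widetilde\theta,\widetilde\sigma)\le\alpha r/n\iff|Y_i-\widetilde\theta|\ge\widetilde\sigma z_r.
\tag{4}
$$

### Step 1: the estimated cutoffs have nearly the right tail probabilities

Let $\widehat F$ be the empirical distribution function of the whole sample, and let $\widehat F_0$ be that of the $n_0$ null observations. Then $n|\widehat F-\Phi|\le n_0|\widehat F_0-\Phi|+k$. By Lemma D.1 with $d=n^{3/4}/n_0$, the event $\Omega=\{\sup|\widehat F-\Phi|\le\varepsilon\}$ satisfies
$$
\mathbb P(\Omega^c)\le2e^{-2\sqrt n}\le e^{-\sqrt n}.
$$

Let $D=q\widetilde\sigma$. The half-line $(-\infty,\widetilde\theta]$ and the interval $[\widetilde\theta-D,\widetilde\theta+D]$ each contain at least half of the sample, and their interiors contain at most half. Hence, on $\Omega$,
$$
|\Phi(\widetilde\theta)-1/2|\le\varepsilon,\qquad
|\Phi(\widetilde\theta+D)-\Phi(\widetilde\theta-D)-1/2|\le2\varepsilon.
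$$
Since $\phi\ge1/5$ on $[-1,1]$, the first bound gives $|\widetilde\theta|\le5\varepsilon$. Translating an interval by $\widetilde\theta$ changes its Gaussian mass by at most $\phi(0)|\widetilde\theta|\le2\varepsilon$. The second bound thus gives $|\Phi(D)-\Phi(q)|\le2\varepsilon$. As $q+10\varepsilon\le1$, we get $|D-q|\le10\varepsilon$, that is, $|\widetilde\sigma-1|\le10\varepsilon/q\le15\varepsilon$.

It follows that both points $\widetilde\sigma z_r\pm\widetilde\theta$ lie within $15\varepsilon(1+z_r)\le1+z_r$ of $z_r$. By Lemma D.2, $|(\log\overline\Phi)'|\le2(1+z_r)$ in that range. The same lemma gives $z_r^2\le2\log(n/\alpha)$. Since $n\ge40^4$, we have $\log(n/\alpha)\ge3$, whence $(1+z_r)^2\le4\log(n/\alpha)$. So $\log\overline\Phi$ varies by at most $30\varepsilon(1+z_r)^2\le\eta$ between $z_r$ and either point. We have shown that, on $\Omega$,
$$
e^{-\eta}\,\frac{\alpha r}{2n}\ \le\ \overline\Phi(\widetilde\sigma z_r\pm\widetilde\theta)\ \le\ e^{\eta}\,\frac{\alpha r}{2n},\qquad1\le r\le n.
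\tag{5}
$$

### Step 2: power

Work on $\Omega$, and suppose that $C=\mathrm{BH}^*_{\alpha e^{-\eta}}$ has $r\ge1$ elements. For $i\in C$, self-consistency and (5) give
$$
\overline\Phi(|Y_i|)\le e^{-\eta}\frac{\alpha r}{2n}\le\overline\Phi(\widetilde\sigma z_r+|\widetilde\theta|),
$$
so $|Y_i-\widetilde\theta|\ge\widetilde\sigma z_r$. By (4), $C$ is self-consistent at level $\alpha$ for the plug-in $p$-values. By (2), $C\subset\widehat R$. This proves the bound on $\mathbf{II}$.

### Step 3: moving a rejected observation outward does not change $\widehat R$

Let $i\in\widehat R$. By (4), $U_i>q\widetilde\sigma=U_{(\lceil n/2\rceil)}$. Move $Y_i$ further from $\widetilde\theta$ on the same side. An order statistic does not change when a coordinate strictly above it increases, or when a coordinate strictly below it decreases. So $\widetilde\theta$ is unchanged, and then so is $\widetilde\sigma$. The only effect of the move is to lower the $i$-th $p$-value.

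Let $R'$ be the new rejection set. The set $\widehat R$ remains self-consistent, so $\widehat R\subset R'$. The old $i$-th $p$-value is at most $\alpha|\widehat R|/n\le\alpha|R'|/n$, so $R'$ is also self-consistent for the old $p$-values. By (2), $R'=\widehat R$.

### Step 4: FDR

For $i\in\mathcal H_0(P)$, let $A_i^\pm=\{i\in\widehat R,\ \pm(Y_i-\widetilde\theta)>0\}$. Fix the values of $(Y_j)_{j\ne i}$, and consider the values of $Y_i$ for which $A_i^+$ occurs, if there are any. Of any two such values, the larger is an outward move of the smaller. By Step 3, they all give the same number $r=|\widehat R|\geq 1$, which therefore depends only on $(Y_j)_{j\ne i}$.

On $A_i^+\cap\Omega$, (4) gives $Y_i\ge\widetilde\sigma z_r+\widetilde\theta$, and then (5) gives $\overline\Phi(Y_i)\le e^\eta\alpha r/(2n)$. The variable $\overline\Phi(Y_i)$ is uniform on $(0,1)$ and independent of $(Y_j)_{j\ne i}$. Hence
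$$
\mathbb E\bigg[\frac{\mathbf 1_{A_i^+\cap\Omega}}{|\widehat R|\vee1}\ \bigg|\ (Y_j)_{j\ne i}\bigg]\le\frac1r\cdot\frac{e^\eta\alpha r}{2n}=\frac{e^\eta\alpha}{2n}.
$$
The same bound holds for $A_i^-$, using $-Y_i\ge\widetilde\sigma z_r-\widetilde\theta$. Summing over both signs and over $i\in\mathcal H_0(P)$ yields
$$
\mathrm{FDR}(P,\widehat R)\le\alpha e^\eta\,\frac{n_0}{n}+\mathbb P(\Omega^c)\le\alpha e^\eta+e^{-\sqrt n}.\qquad\square
$$

## Appendix C. Proof of Theorem 3.3

We use the least favorable density of RV. Parametrizing it by its crossing point and its tail variance avoids their integral equation.

Set $v=\log(k_2/k_1)$ and $\gamma=k_2/\{2n(1+v)\}$. The assumptions give $\gamma(1+v)<1/4$ and $\gamma\log n\ge8\log(2/\alpha)$. They also give $k_2\ge n/\log n$ and $v\le(\log n)/2$. So $k_1\ge\sqrt n/\log n$ is large when $n$ is large.

### Step 1: a density close to two Gaussians

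Let $Y_1,\dots,Y_n$ be i.i.d. with density
$$
h(y)=a\,\phi(y)\exp\{\gamma(y^2/2-v)_+\},
$$
where $a<1$ is the normalizing constant. Put $s=(1-\gamma)^{-1/2}$, so that $s\le1+\gamma$. The substitution $x^2=y^2-2v$ satisfies $|dy|\le|dx|$ and $\phi(y)=e^{-v}\phi(x)$. It gives
$$
1-a\le\frac1a-1\le e^{-v}\int\phi(x)\big(e^{\gamma x^2/2}-1\big)\,dx=e^{-v}(s-1)\le\frac{k_1}{2n}.
$$
In particular, $a\ge3/4$. Next, the function $g(y)=a\phi(y)e^{\gamma(y^2/2-v)}$ is proportional to $\phi_s$, and
$$
1\ge g/h\ge e^{-\gamma v}\ge1-k_2/(2n)\ge3/4.
$$

### Step 2: $R$ rarely rejects

Given $Y$, put each $i$ in $S_2$ independently, with probability $1-g(Y_i)/h(Y_i)$. As in Appendix A, $\mathbb P(|S_2|>k_2)\le2/k_2$. Given $S_2$, the observations are independent, with density $\phi_s$ outside $S_2$. Inside $S_2$, their density is proportional to $h-g$, which has compact support. So if $|S_2|\le k_2$, the conditional distribution is in $\mathcal P$, with $\mathcal H_1=S_2$.

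Conditioning on $Y$ for the first inequality, and on $S_2$ for the second, we get
$$
\frac34\,\mathbb P(R\ne\emptyset)\le\mathbb E\bigg[\frac{|R\setminus S_2|}{|R|\vee1}\bigg]\le\frac14+\frac2{k_2}.
$$
Hence $\mathbb P(R\ne\emptyset)\le2/5$ for $n$ large.

### Step 3: the oracle makes many true discoveries

Define $S_1$ in the same way, with $a\phi$ in place of $g$. Then $\mathbb P(|S_1|>k_1)\le2/k_1$. If $|S_1|\le k_1$, the conditional distribution is in $\mathcal P$, with null $\mathcal N(0,1)$ and $\mathcal H_1=S_1$.

Let $z=\sqrt{\log n}$, $t=2\overline\Phi(z)$ and $m=2nt/\alpha$. By Lemma D.2, $t\ge\phi(z)/z$, so $m\ge M/2$. For $|y|\ge z$,
$$
\frac{h(y)}{a\phi(y)}\ge e^{-\gamma v}e^{\gamma z^2/2}\ge\frac34\Big(\frac2\alpha\Big)^4\ge\frac{12}\alpha,
$$
and therefore $h(y)-a\phi(y)\ge4\phi(y)/\alpha$. Thus $N=|\{i\in S_1:|Y_i|\ge z\}|$ is binomial with mean at least $2m$. Chernoff's bound $\mathbb P(N\le\mathbb EN/2)\le e^{-\mathbb EN/8}$ gives $\mathbb P(N<m)\le e^{-M/8}$.

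By Markov's inequality, the three events
$$
\{|S_1|>k_1\},\qquad\{\mathbb P(R\ne\emptyset\mid S_1)>3/5\},\qquad\{\mathbb P(N<m\mid S_1)>e^{-M/16}\}
$$
have total probability at most $2/k_1+2/3+e^{-M/16}$. This is less than $1$ for $n$ large. Choose a value of $S_1$ outside these events, and let $P$ be the corresponding conditional distribution.

When $N\ge m$, the $N$ indices counted have oracle $p$-values at most $t\le(\alpha/2)N/n$. They form a self-consistent set at level $\alpha/2$, so $\mathrm{BH}^*_{\alpha/2}$ rejects all of them. Both displayed claims follow, since $e^{-M/16}\le1/5$ for $n$ large. The two events intersect with probability at least $2/5-1/5$, which gives the bound on $\mathbf{II}$. $\square$

## Appendix D. Auxiliary results

**Lemma D.1** (DKW inequality; Massart, 1990). *Let $\widehat F_0$ be the empirical distribution function of $n_0$ i.i.d. variables with distribution function $F$. For all $d>0$,*
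$$
\mathbb P\big(\sup|\widehat F_0-F|>d\big)\le2e^{-2n_0d^2}.
$$

**Lemma D.2.** *For $x\ge0$, we have $\phi(x)/(1+x)\le\overline\Phi(x)\le e^{-x^2/2}/2$. Consequently, $|(\log\overline\Phi)'(x)|\le1+|x|$ for all real $x$, and $\overline\Phi^{-1}(t)^2\sim2\log(1/t)$ as $t\to0$.*

*Proof.* The function $\overline\Phi(x)-\phi(x)/(1+x)$ has derivative $-x\phi(x)/(1+x)^2\le0$ on $[0,\infty)$ and vanishes at infinity. This gives the lower bound. The upper bound follows by integrating $\phi(x+u)\le e^{-x^2/2}\phi(u)$ over $u\ge0$. The two consequences are immediate, since $\phi(x)/\overline\Phi(x)\le2\phi(0)<1$ for $x<0$. $\square$
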